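# A short proof of the equivalence of surface flow problems and their pressure Poisson reformulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nochetto and Shakipov proved that the stationary Stokes, transient Stokes and transient Navier–Stokes problems on a closed hypersurface are well-posed if and only if their pressure Poisson reformulations are. We give a shorter proof of the full theorem, in the same spaces. Testing with the gradient of a Laplace–Beltrami eigenfunction reduces all three cases to one scalar equation, and squaring that equation gives the required estimate. No parabolic theory and no regularity theory for vector Laplacians is used. The proof also gives an explicit constant, which for convex hypersurfaces depends only on the viscosity.

## 1. Known results and what is new

In flat domains it is classical that, if incompressibility is replaced by a suitable pressure Poisson equation, the divergence of the velocity solves a heat equation [GS, LLP]. Nochetto and Shakipov [NS1] studied such a reformulation on closed $C^3$ hypersurfaces, for the stationary problem with the Bochner Laplacian.

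The general result is the main theorem of [NS2], Theorem 4.8 ("equivalence of reformulations"). It covers the tangent Stokes (TS), transient tangent Stokes (TTS) and transient tangent Navier–Stokes (TTNS) problems. I know of no proof other than theirs.

That proof applies the divergence to the momentum equation in Bochner–Sobolev spaces of negative order. Most of its work goes into justifying this operation and inverting the resulting "data map" at each level of regularity.

**What is new.** We pair the equations with the fields $\nabla\psi_k$, where $\psi_k$ is a scalar eigenfunction, before doing anything else. These fields are admissible test functions in all three settings. They are also eigenfields of the viscous operator corrected by the Ricci term. After the pairing, every term is a real function of time, and the functional setting enters only as a weight in a sum. This makes the following replacements.

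| Used in [NS2] | Used here |
|---|---|
| Four calculus rules, each at two or three regularity levels, and the factorization lemma (Lemmas 4.6, 4.7) | The sum of two scalar equations (Step 2) |
| The Lions–Magenes lemma, Lions' existence theorem, and their shifted versions (Propositions 3.1, 3.3) | The square of one scalar ODE (Step 3) |
| Spectral scales and $H^2$-regularity for vector Laplacians (§3.1, Remark 3.2) | Not needed |
| A commutator identity quoted for $C^3$ hypersurfaces from [JOR] and extended to $C^2$ as in [BNS] (Lemma 3.4) | A direct proof on $C^2$ hypersurfaces, of the weakest form only (Step 1) |

The explicit constant in the theorem below is also new.

The data map is due to [NS1, NS2], and our map $E$ is its inverse. It cannot be avoided, since the statement of the theorem describes it. Testing with gradients appears in [NS1], and [NS2] uses the $\psi_k$ to define its norms. Step 1 is a form of the Bochner–Yano integral formula [Y], derived with the tangential calculus of [DE, §2].

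## 2. Setting and statement

This section restates the setting of [NS2], with $u$ for the velocity, $p$ for the pressure, and $\nu=2\mu>0$ for twice the viscosity.

### Geometry

Let $\Gamma\subset\mathbb R^{d+1}$, $d\ge2$, be a compact connected $C^2$ hypersurface without boundary. Let $n$ be its outward unit normal and $P=I-n\otimes n$. Write $\nabla a=(\partial_i a)_{i=1}^{d+1}$ for the **tangential** gradient. Repeated indices are summed, so $n_i\partial_i=0$.

The Weingarten map $W=(\partial_jn_i)_{ij}$ is symmetric, and $Wn=0$. The Ricci map is
$$R=(\operatorname{tr}W)W-W^2 .$$
For a vector field $v$, put $\nabla v=P(\partial_jv_i)_{ij}$ and let $Dv$ be its symmetric part. Finally,
$$\operatorname{div}v=\partial_iv_i,\qquad \Delta=\operatorname{div}\nabla,\qquad \Delta_Sv=P\operatorname{div}Dv,$$
where the last divergence is taken row by row.

Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2(\Gamma)$ product and norm. For $s=0,1,2$, let $H^s$ be the space of mean-zero functions in $H^s(\Gamma)$, and let $H^{-s}$ be its dual. We use two classical facts about $C^2$ hypersurfaces; see [DE, §§2–3] and [BDN, Lemmas 1 and 3].

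**(F1)** Restrictions of $C^2(\mathbb R^{d+1})$ functions are dense in $H^1(\Gamma)$ and $H^2(\Gamma)$, and
$$\int_\Gamma\operatorname{div}\xi=\int_\Gamma(\operatorname{tr}W)\,n\cdot\xi\qquad\text{for }\xi\in H^1(\Gamma)^{d+1}.$$
In particular, $(\operatorname{div}v,\phi)=-(v,\nabla\phi)$ for $v,\phi$ of class $H^1$ with $v$ tangential.

**(F2)** The map $-\Delta:H^2\to H^0$ is an isomorphism. By compactness, $H^0$ therefore has an orthonormal basis $\psi_k\in H^2$ with $-\Delta\psi_k=\lambda_k\psi_k$ and $0<\lambda_1\le\lambda_2\le\cdots$. For $|s|\le 2$, the coefficients $a_k=\langle a,\psi_k\rangle$ identify $H^s$ with the sequence space normed by
$$\|a\|_s^2=\sum_{k\ge1}\lambda_k^s\,a_k^2 .$$
These are the norms used in [NS2].

### Vector fields

For $s\geq 0$, let $V^s$ be the space of tangential fields of class $H^s$.

For TS and TTS, the fields in $V^0$ and $V^1$ are also required to be $L^2$-orthogonal to the Killing fields, that is, to the tangential $H^1$ fields with $Dv=0$. In these two cases $V^1$ carries the norm $\|Dv\|$, and $V^{-1}$ is its dual. This norm is equivalent to the $H^1$ norm by Korn's inequality [JOR, Lemma 4.1].

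Killing fields are divergence-free, hence orthogonal to gradients. So in all cases $\nabla:H^{s+1}\to V^s$ is bounded for $s=0,1$.

On rough arguments the operators are defined by
$$
\begin{aligned}
\langle\operatorname{div}F,\phi\rangle&=-\langle F,\nabla\phi\rangle,&\qquad \langle\nabla p,v\rangle&=-(p,\operatorname{div}v),\\
\langle\Delta p,\phi\rangle&=(p,\Delta\phi),& \langle\Delta_Su,v\rangle&=-(Du,Dv).
\end{aligned}\tag{1}
$$
By (F1), these formulas also hold when the operators exist in the strong sense.

### The three problems

Put $r=0$ for TS and TTS, and $r=1$ for TTNS. Fix $T>0$, abbreviate $L^2(0,T;H^s)$ to $L^2(H^s)$ and so on, and denote time derivatives by primes.

| | TS | TTS and TTNS |
|---|---|---|
| unknowns $X$ | $(u,p)\in V^1\times H^0$ | $(q,u,p)\in H^{r+1}\times\mathcal U\times L^2(H^r)$ |
| momentum data $\mathcal F$ | $V^{-1}$ | $V^r\times L^2(V^{r-1})$ |
| divergence data $\mathcal W$ | $H^0$ | $L^2(H^r)\cap H^1(H^{r-2})$ |
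| pressure data $\mathcal G$ | $H^{-2}$ | $H^{r-1}\times L^2(H^{r-2})$ |

Here $\mathcal U=L^2(V^{r+1})\cap H^1(V^{r-1})$, and products carry the Hilbert product norm. In the transient cases,
$$\|f\|_{\mathcal W}^2=\|f(0)\|_{r-1}^2+\|f'\|_{L^2(H^{r-2})}^2+\|f\|_{L^2(H^r)}^2 .$$
The norm of $\mathcal U$ likewise includes $\|u(0)\|_{V^r}$.

Let $N=(\nabla u)u$ for TTNS and $N=0$ otherwise. For TTNS assume, as in [NS2], that $d=2$ and that $\Gamma$ is $C^3$. The initial values above exist, and $N\in L^2(V^0)$. These standard facts are implicit in the statement, and Section 4 checks them directly.

Given $x=(q,u,p)\in X$, set
$$
\begin{aligned}
F_0&=u(0)+\nabla q,&\qquad F&=u'+N-\nu\Delta_Su+\nabla p,\\
g_0&=-\Delta q,& g&=-\Delta p-\operatorname{div}N+\nu\operatorname{div}(Ru).
\end{aligned}\tag{2}
$$
The primal and the reformulated operators are
$$
\begin{aligned}
\mathcal A&:X\to Y:=\mathcal F\times\mathcal W,&\qquad \mathcal Ax&=(F_0,F,\operatorname{div}u),\\
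\mathcal B&:X\to Z:=\mathcal F\times\mathcal G,& \mathcal Bx&=(F_0,F,g_0,g).
\end{aligned}
$$
That $\mathcal Bx\in Z$ is immediate from the definitions. That $\mathcal Ax\in Y$ will come out of the proof.

**Convention.** For TS, delete $q$, all initial data and initial conditions, and all time derivatives, here and below.

**Theorem** ([NS2, Theorem 4.8], with an explicit constant). *The following hold for each of TS, TTS and TTNS.*

**(a)** *For every $z=(F_0,F,g_0,g)\in Z$, the problem*
$$f'-\nu\Delta f=g+\operatorname{div}F,\qquad f(0)=g_0+\operatorname{div}F_0\tag{3}$$
*has a unique solution $f\in\mathcal W$. The map $Ez=(F_0,F,f)$ is a linear homeomorphism from $Z$ onto $Y$.*

**(b)** *For all $x\in X$ and $z\in Z$, we have $\mathcal Bx=z$ if and only if $\mathcal Ax=Ez$. Moreover, $\mathcal B$ is a homeomorphism if and only if $\mathcal A$ is.*

**(c)** *In that case, for TS and TTS,*
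$$\|\mathcal B\|\le C\|\mathcal A\|,\qquad \|\mathcal B^{-1}\|\le C\|\mathcal A^{-1}\|,\qquad C=1+\Big(\nu+\frac1\nu\Big)\Big(1+\sqrt{1+\rho/\lambda_1}\Big),$$
*where $\rho\ge0$ is any number with $R\ge-\rho I$ on $\Gamma$.*

The constant $C$ does not depend on $T$. If $\Gamma$ is convex, then $R\ge0$, so one may take $C=1+4\mu+1/\mu$ in every dimension.

## 3. Proof

### Step 1. Gradients of eigenfunctions are eigenfields

We claim that for every tangential $H^1$ field $v$ and every $\phi\in H^2$,
$$(Dv,D\nabla\phi)+(Rv,\nabla\phi)=(\operatorname{div}v,\Delta\phi).\tag{4}$$

For $a\in C^2(\mathbb R^{d+1})$, with Euclidean gradient $\bar\nabla a$, differentiate $\nabla a=\bar\nabla a-(n\cdot\bar\nabla a)n$ tangentially. This gives
$$\partial_i\partial_ja=S_{ij}-n_j(W\nabla a)_i,\qquad S=S^T,\quad Sn=0,\tag{5}$$
with $S=P(\bar\nabla^2a)P-(n\cdot\bar\nabla a)W$. By density, every $a\in H^2(\Gamma)$ satisfies (5) with some matrix field $S=S(a)$.

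Put $w=\nabla\phi$. By (5), $Dw=S(\phi)$. Since $n_j\partial_j=0$, it follows that
$$\partial_jv_i\,\partial_iw_j=\partial_jv_i\,S(\phi)_{ij}=Dv:Dw .$$

First let $v$ be any $C^2$ field, **not necessarily tangential**. Put $b=n_i\nabla v_i$ and
$$\xi=(\operatorname{div}v)\,w-w_j\partial_jv\in H^1(\Gamma)^{d+1}.$$
Since $w\cdot n=0$, we have $n\cdot\xi=-w\cdot b$. Applying (5) to each $v_i$ gives
$$
\begin{aligned}
\operatorname{div}\xi&=\operatorname{div}v\,\operatorname{div}w-\partial_jv_i\,\partial_iw_j+w_j(\partial_j\partial_i-\partial_i\partial_j)v_i\\
&=\operatorname{div}v\,\Delta\phi-Dv:Dw-w\cdot Wb .
\end{aligned}
$$
So (F1) yields
$$(\operatorname{div}v,\Delta\phi)-(Dv,Dw)=\big(Wb-(\operatorname{tr}W)b,\;w\big).$$
Both sides are continuous in $v\in H^1(\Gamma)^{d+1}$, so this holds for all such $v$. If $v$ is tangential, differentiating $n\cdot v=0$ gives $b=-Wv$. The right side is then $(Rv,w)$, which proves (4).

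In particular, the fields $e_k=\nabla\psi_k\in V^1$ satisfy
$$(Dv,De_k)+(Rv,e_k)=\lambda_k(v,e_k)\qquad\text{for all }v\in V^1.\tag{6}$$

### Step 2. Test with $e_k$

Let $x\in X$, define $F_0,F,g_0,g$ by (2), and put
$$a_k=(\operatorname{div}u,\psi_k)=-(u,e_k).$$
In the transient cases $u\in H^1(V^{r-1})$, and pairing with $e_k$ is a bounded functional on $V^{r-1}$. Hence $a_k\in H^1(0,T)$, with $a_k'=-\langle u',e_k\rangle$ and $a_k(0)=-(u(0),e_k)$.

The definitions (1) and (2) give
$$
\begin{aligned}
(\operatorname{div}F)_k&=a_k'-\lambda_kp_k-(N,e_k)-\nu(Du,De_k),\\
g_k&=\phantom{a_k'-{}}\lambda_kp_k+(N,e_k)-\nu(Ru,e_k).
\end{aligned}
$$
Likewise $(\operatorname{div}F_0)_k=a_k(0)-\lambda_kq_k$ and $(g_0)_k=\lambda_kq_k$. Adding each pair and using (6), we obtain
$$a_k'+\nu\lambda_ka_k=(g+\operatorname{div}F)_k,\qquad a_k(0)=(g_0+\operatorname{div}F_0)_k.\tag{7}$$

### Step 3. Square the scalar equation

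Now let $z\in Z$ be arbitrary. The componentwise map $\operatorname{div}:\mathcal F\to\mathcal G$ is bounded, with a norm $\kappa$ independent of $T$. Thus
$$(h_0,h):=(g_0+\operatorname{div}F_0,\;g+\operatorname{div}F)\in\mathcal G .$$
By (F2), a function $f\in\mathcal W$ solves (3) if and only if, for every $k$,
$$f_k'+\nu\lambda_kf_k=h_k,\qquad f_k(0)=(h_0)_k.\tag{8}$$

For TS this says $f_k=h_k/(\nu\lambda_k)$, so there is a unique solution, and $\nu\|f\|_0=\|h\|_{-2}$.

In the transient cases, the linear ODE (8) has a unique solution $f_k\in H^1(0,T)$. Square the equation and integrate:
$$\int_0^T\big(|f_k'|^2+\nu^2\lambda_k^2f_k^2\big)\,dt+\nu\lambda_kf_k(T)^2=\int_0^Th_k^2\,dt+\nu\lambda_k(h_0)_k^2 .$$
Drop the term at $T$, multiply by $\lambda_k^{r-2}$, and sum over $k$. This shows that the orthogonal series $f=\sum_kf_k\psi_k$ converges in $\mathcal W$, with
$$\|f'\|_{L^2(H^{r-2})}^2+\nu^2\|f\|_{L^2(H^r)}^2\le\|h\|_{L^2(H^{r-2})}^2+\nu\|h_0\|_{r-1}^2 .\tag{9}$$
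So (3) has exactly one solution here too.

With $c=\nu+1/\nu$, we have in all cases
$$\|f\|_{\mathcal W}\le c\,\|(h_0,h)\|_{\mathcal G},\qquad \|(h_0,h)\|_{\mathcal G}\le c\,\|f\|_{\mathcal W}.$$
For TS this is clear. In the transient cases, the first bound follows from (9) on dividing by $\min(1,\nu^2)$ and adding $\|f(0)\|_{r-1}^2=\|h_0\|_{r-1}^2$. The second follows from $\|h\|_{r-2}\le\|f'\|_{r-2}+\nu\|f\|_r$.

Conversely, given $(F_0,F,f)\in Y$, the equations (3) determine a unique $(g_0,g)\in\mathcal G$. Hence $E$ is a linear bijection, and the triangle inequality gives
$$\|E\|\le1+c(1+\kappa),\qquad\|E^{-1}\|\le1+c+\kappa\le 1+c(1+\kappa).\tag{10}$$
This proves (a).

### Conclusion

Take $z=\mathcal Bx$. By (7), the coefficients of $\operatorname{div}u$ solve (8). By uniqueness for (8), $\operatorname{div}u=f\in\mathcal W$. In other words,
$$\mathcal A=E\circ\mathcal B .$$
Since $E$ is a homeomorphism, (b) follows.

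For (c), apply (10) to $\mathcal B=E^{-1}\mathcal A$ and $\mathcal B^{-1}=\mathcal A^{-1}E$. This already gives a constant depending only on $\Gamma$ and $\mu$. To make it explicit, put $v=\nabla\phi$ in (4):
$$\|D\nabla\phi\|^2\le\|\Delta\phi\|^2+\rho\|\nabla\phi\|^2\le(1+\rho/\lambda_1)\|\phi\|_2^2 .$$
Also $\|\nabla\phi\|=\|\phi\|_1$. By duality, $\kappa\le\sqrt{1+\rho/\lambda_1}$ for TS and TTS, which proves (c). ∎

## 4. Two remarks

**Initial values and the convective term.** The two facts implicit in the statement also need only scalar tools. For $\beta\in H^1(0,T)$ we have $\max\beta^2\le T^{-1}\int\beta^2+2\int|\beta\beta'|$. So if $a\in L^2(H^s)\cap H^1(H^{s-2})$ with $s\in\{0,1,2\}$, then
$$\lambda_k^{s-1}\max_{[0,T]}a_k^2\le\Big(1+\frac1{T\lambda_1}\Big)\lambda_k^s\int_0^Ta_k^2\,dt+\lambda_k^{s-2}\int_0^T|a_k'|^2\,dt .$$
The right side is summable in $k$. The eigenfunction series of $a$ therefore converges uniformly in time, and $a\in C([0,T];H^{s-1})$. This covers $\mathcal W$.

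For $u\in\mathcal U$, apply this with $s=r+1$ to the Cartesian components $u_i$ minus their means, the means themselves being in $H^1(0,T)$. For $r=1$ the components clearly have the required time derivatives. For $r=0$ this follows from
$$(u_i,\phi)=\big(u,\,Q(\phi P_i)\big),\qquad \phi\in H^1(\Gamma).$$
Here $P_i$ is the $i$th column of $P$, and $Q$ is the $L^2$-projection that removes the Killing part. The Killing fields form a finite-dimensional space by Korn's inequality, so $\phi\mapsto Q(\phi P_i)$ is bounded from $H^1(\Gamma)$ to $V^1$.

Thus $u\in C([0,T];V^r)$. For TTNS, the embedding $H^2(\Gamma)\subset L^\infty(\Gamma)$ then gives
$$\|N\|\lesssim\|u\|_{H^1(\Gamma)}\|u\|_{H^2(\Gamma)}\in L^2(0,T).$$
No constant from this remark enters the theorem.

**Scope.** Like the original theorem, this one transfers well-posedness and does not assert it. Combined with the well-posedness results for the primal problems that [NS2, Proposition 4.9] quotes from other papers, it gives [NS2, Corollary 4.10] exactly as there. Those results are not used above.
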